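\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Reaching the Limits of Mechanical Squeezing by Detuning Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven cavity can squeeze a mechanical resonator without any measurement, and many drives have been proposed for this purpose. Here we derive a lower bound on the mechanical variance that holds for every drive of given peak photon number, with cavity loss, heating and counter-rotating terms included. We construct a detuning schedule that attains the bound in the limit of weak decoherence, without precooling, strong coupling or resolved sidebands. Under force noise the optimal variance falls with the coupling as $G^{-3/2}$, compared with $G^{-6/5}$ for unstable dynamics at constant detuning. We also derive two limits on stationary squeezing. An unbalanced four-pulse sequence, which keeps the position squeezed indefinitely in the presence of dissipation, attains the first asymptotically and the second up to a constant factor.
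\end{abstract}

\maketitle

\section{Introduction}

Reducing the noise of one mechanical quadrature below its vacuum value improves the detection of weak forces. Parametric driving yields at most 3 dB in a steady state \cite{Rugar}. Measurement can go further, but it needs efficient detection, as well as feedback if the state is to be unconditional \cite{Clerk,Meng}. Two-tone reservoir engineering needs neither \cite{Kronwald,Wollman}. However, it relies on resolved sidebands, and its variance saturates at the ratio of the heating rate to the cavity linewidth. Related steady-state limits were recently derived for time-independent bosonic networks, where additional parametric drives can gain a factor of two \cite{Massel}.

Squeezing can also be generated far from equilibrium. Unstable dynamics compresses one quadrature exponentially \cite{Kustura}, and an inverted optical potential has recently produced 11 dB \cite{Kremer}. Li, Xu, Huang and Liu \cite{Li} showed that short detuning pulses create an optical spring that squeezes the resonator rapidly, and that a change of the pulse interval freezes the result. Their scheme assumes a coupling much larger than the mechanical frequency. Its variance is proportional to the initial thermal variance, and the frozen state lasts only while dissipation is negligible. Numerical optimization has improved various drives \cite{Basilewitsch,Halaski,Liu}, but it does not certify a global optimum. The ultimate limit was raised as a question in Ref.~\cite{Basilewitsch}.

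In this work, we optimize over all drives in the model of Ref.~\cite{Li}. We write the final variance exactly as a drive-independent term plus nonnegative terms, and then design the detuning so that the latter become negligible. The method also gives two exactly solvable schedules at constant photon number. With the coupling and duration for which Ref.~\cite{Li} obtains 11.5 dB, one of them gives about 30 dB. Finally, we determine how much squeezing can be held permanently, and modify the four-pulse sequence so that the frozen state becomes an attractor.

\section{System model}

The linearized Hamiltonian is
\begin{equation}
H_L=-\Delta(t)a^\dagger a+\omega b^\dagger b+[G(t)a^\dagger+G^*(t)a]X ,
\end{equation}
where $a$ and $b$ are the cavity and mechanical modes. The quadratures $X=b+b^\dagger$ and $P=i(b^\dagger-b)$ have unit vacuum variance. With $\bm R=(X,P)^T$ and unit vectors $\bm e_{1,2}$, the Langevin equations read
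\begin{equation}\label{langevin}
\begin{aligned}
\dot a&=(i\Delta-\kappa/2)a-iGX+\sqrt\kappa\,a_{\rm in},\\
\dot{\bm R}&=A\bm R-2\bm e_2(Ga^\dagger+G^*a)+\bm\xi ,
\end{aligned}
\qquad
A=\begin{pmatrix}-\gamma/2&\omega\\-\omega&-\gamma/2\end{pmatrix}.
\end{equation}
Here $a_{\rm in}$ is vacuum noise, and $\bm\xi$ is white noise with diffusion matrix $D={\rm diag}(D_X,D_P)$, where $0\le D_X\le D_P$ and $D_P>0$. We write $\Gamma=(D_X+D_P)/2$. The \emph{thermal bath} of Refs.~\cite{Li,Kronwald} has $D_X=D_P=\gamma(2n_{\rm m}+1)$. The \emph{force noise} of Ref.~\cite{Kustura} has $\gamma=D_X=0$. Initially the cavity fluctuations are in vacuum and the resonator has covariance matrix $\sigma_0$.

A drive is any pair $\Delta(t),G(t)$ fixed in advance with $|G(t)|\le G_{\rm m}$, which limits the peak intracavity photon number. The rotating pulses of Ref.~\cite{Li} are short bursts of large detuning, equivalent to jumps of the phase of $G$. Such pulses at constant $|G|=G_{\rm m}$ can approximate every drive (see Appendix~\ref{apA}).

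We seek the variance $V$ of a quadrature $\bm e^T\bm R$, with $|\bm e|=1$, at time $T$. To find it, we follow the operator $Y=\bm u^T\bm R+z^*a+za^\dagger$ backward in time. Let $s=T-t$, and let a prime denote $d/ds$. By Eq.~(\ref{langevin}), $\dot Y$ contains only input noise if
\begin{equation}\label{back}
\bm u'=A^T\bm u+w\bm e_1,\qquad w=-2\,{\rm Im}(G^*z),\qquad
z'=-(i\Delta+\kappa/2)z-2Gu_2 .
\end{equation}
Starting from $\bm u(0)=\bm e$ and $z(0)=0$, and labeling the values at $s=T$ by a subscript, we obtain
\begin{equation}\label{var}
V=\bm u_T^T\sigma_0\bm u_T+|z_T|^2+\int_0^T\left(\bm u^TD\bm u+\kappa|z|^2\right)ds .
\end{equation}

We now complete the square, as in linear-quadratic control \cite{Kalman}. Let $S$ be the positive definite solution of
\begin{equation}\label{ric}
AS+SA^T+D=kS\bm e_1\bm e_1^TS,\qquad k=4G_{\rm m}^2/\kappa .
\end{equation}
It exists and is unique because $(A,\bm e_1^T)$ is observable and $(A,\sqrt D)$ is controllable. With $y=\bm e_1^TS\bm u$, Eqs.~(\ref{back}) and (\ref{ric}) give
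\begin{equation}\label{Ndot}
(\bm u^TS\bm u)'=-\bm u^TD\bm u+2wy+ky^2 .
\end{equation}
Substitution into Eq.~(\ref{var}) yields the exact identity
\begin{equation}\label{identity}
V=\bm e^TS\bm e+\bm u_T^T(\sigma_0-S)\bm u_T+|z_T|^2
+\int_0^T\left[\kappa\Big|z-\frac{2iGy}{\kappa}\Big|^2+\frac{4(G_{\rm m}^2-|G|^2)}{\kappa}y^2\right]ds .
\end{equation}
Consequently, if $\sigma_0\ge S$, every drive of every duration obeys
\begin{equation}\label{bound}
V\ge\bm e^TS\bm e\ge V_*,
\end{equation}
where $V_*$ is the smaller eigenvalue of $S$. The condition holds for any unsqueezed initial state when $S\le1$. It also holds in equilibrium with the thermal bath, since $\sigma_0-S$ then solves a stable Lyapunov equation with the nonnegative source $kS\bm e_1\bm e_1^TS$. Although nothing is measured, $S$ is the error covariance of a Kalman filter that monitors $X$ at rate $k$ without backaction.

For a resonator of high quality factor ($\gamma\to0$ at fixed $D$), the solution is
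\begin{equation}\label{S}
S_{11}=\frac{\sqrt{kD_X+2\omega(q-\omega)}}{k},\qquad S_{12}=\frac{q-\omega}{k},\qquad S_{22}=\frac q\omega S_{11},
\end{equation}
with $q=\sqrt{\omega^2+kD_P}$. In particular,
\begin{equation}\label{limits}
V_*\simeq
\begin{cases}
\sqrt{\Gamma\kappa/2}\,/G_{\rm m}, & kD_P\ll\omega^2,\\[3pt]
\tfrac14(\omega^2\kappa^3D_P)^{1/4}\,G_{\rm m}^{-3/2}, & kD_P\gg\omega^2,\ D_X=0 .
\end{cases}
\end{equation}

\section{Squeezing generation}

Equation (\ref{identity}) shows that a good drive keeps $z$ close to $2iGy/\kappa$. We arrange this by inverse engineering \cite{STA}, choosing the trajectory first and solving for the drive. Let $G=G_1+iG_2$ with constant $G_1>0$, and let $z=ir$ with real $r$. Then $w=-2G_1r$, and the last of Eqs.~(\ref{back}) becomes
\begin{equation}\label{inverse}
\Delta=-\frac{4G_1^2u_2}{w},\qquad G_2=\frac{w'+\kappa w/2}{4G_1u_2}.
\end{equation}
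Any Lipschitz function $w(s)$ with $w(0)=0$, isolated zeros and bounded $G_2$ is thus realized exactly. The poles of $\Delta$ are treated in Appendix~\ref{apA}.

The ideal choice $w=-ky$ would make $G_2$ diverge where $u_2=0$. We therefore evaluate $k$ and $S$ at the coupling $G_1$ and take
\begin{equation}\label{law}
w=-k\chi y,\qquad
\chi=\min\Big\{1,\frac{\Lambda s}{\delta}\Big\}\,
\min\Big\{1,\Big(\frac{\Lambda S_{11}u_2}{\delta\,\omega y}\Big)^2\Big\},
\end{equation}
where
\begin{equation}\label{eta}
\Lambda=\gamma+kS_{11}+\frac{\omega\sqrt{\det S}}{S_{11}},\qquad
\eta=S_{11}\frac\Lambda\omega\Big(1+\frac\Lambda\kappa\Big),\qquad \delta=\eta^{2/5}.
\end{equation}
This closes the equation for $\bm u$, which is solved before the experiment. In Appendix~\ref{apB} we prove that, for $\eta$ below a numerical constant, the drive has peak coupling $G_{\rm m}=G_1[1+O(\eta^{2/5})]$ and gives
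\begin{equation}\label{main}
\lim_{T\to\infty}V=\bm e^TS\bm e\,\big[1+O(\eta^{2/5})\big]
\end{equation}
for every quadrature $\bm e$ and every $\sigma_0$. The constants in the error terms are independent of all parameters, and $S$ may be evaluated at either coupling. The contribution of $\sigma_0$ decays exponentially with $T$, so a hot initial state costs only a logarithmic amount of time.

Equations (\ref{bound}) and (\ref{main}) determine the optimal squeezing, including its prefactor, whenever $\eta\to0$. In the first regime of Eq.~(\ref{limits}), $\eta\simeq V_*(1+\omega/\kappa)$. This vanishes as $\Gamma\to0$ for any fixed $G_{\rm m}/\omega$ and $\kappa/\omega$. Where $\chi=1$, the detuning that squeezes $X$ is then simply $\Delta\simeq(\kappa/V_*)\tan\omega(T-t)$. In the second regime $\eta\propto G_{\rm m}^{-1/2}$ at large coupling, so the law $G_{\rm m}^{-3/2}$ is attained as well.

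Two simpler schedules keep $|G|=G_{\rm m}$ throughout and can be solved in closed form (see Appendix~\ref{apC}). For these we drop the damping $\gamma$ and keep the heating $D$.

The first is a \emph{single switch}, suited to strong coupling. Choose a rate $\lambda>0$ and couplings such that $G_1^2+G_2^2=G_{\rm m}^2$ and $4\omega G_1G_2=(\kappa/2-\lambda)(\lambda^2+\omega^2)$. Hold $\Delta=-4\omega G_1^2/(\lambda^2+\omega^2)$ until $t=T-s_1$, which produces the instability of Ref.~\cite{Kustura}. Then apply one rotating pulse that sets $G=iG_{\rm m}$, and drive on resonance for the time $s_1$ fixed by
\begin{equation}\label{s1}
2G_{\rm m}\int_0^{s_1}e^{-\kappa s/2}\sin(\vartheta+\omega s)\,ds=r_1\equiv\frac{\sqrt{\lambda^2+\omega^2}}{2G_1},\qquad \tan\vartheta=\frac\omega\lambda .
\end{equation}
The instability squeezes a mixture of optical and mechanical quadratures, and the resonant stage makes this mixture purely mechanical. If $\varphi\equiv\vartheta+\omega s_1\le\pi/2$, an initial thermal state with $n_{\rm th}$ phonons reaches
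\begin{equation}\label{switch}
\begin{split}
V\le{}&(1+2n_{\rm th}+r_1^2)e^{-2\lambda(T-s_1)}+r_1^2\Big(\frac{\kappa}{2\lambda}+e^{\kappa s_1}-1\Big)\\
&+\frac{D_X\lambda^2+D_P\omega^2}{2\lambda(\lambda^2+\omega^2)}+s_1(D_X+D_P\sin^2\varphi)
\end{split}
\end{equation}
in the quadrature $X\cos\varphi-P\sin\varphi$.

The second is a \emph{periodic sweep}, suited to resolved sidebands. Choose $\lambda>0$, define $c=2\lambda-\kappa/2$ and $\Omega^2=\omega^2+2\lambda c$, and suppose that $\varpi^2=\Omega^2-\lambda^2>0$. With $G_1^2+G_2^2=G_{\rm m}^2$ and $2\omega G_1G_2=\lambda(\omega^2+c^2)$, the detuning
\begin{equation}\label{sweep}
\Delta(t)=-\frac{G_1}{G_2}\Big[\varpi\cot\varpi(T-t)+\frac\kappa2-\lambda\Big]
\end{equation}
squeezes the quadrature $\bm e\propto(-c,\omega)^T$. Up to terms that decay as $e^{-2\lambda T}$, its variance is
\begin{equation}\label{Vsweep}
V=\frac{\kappa\lambda(\omega^2+c^2)}{4G_1^2\Omega^2}
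+\frac{D_X(\Omega^2+c^2)+D_P\omega^2[1+\kappa^2/(4\Omega^2)]}{4\lambda(\omega^2+c^2)} .
\end{equation}

\section{Stationary mechanical squeezing}

The schedules above minimize the variance at a chosen time. Keeping it small at all times is subject to two further limits, derived in Appendix~\ref{apD}. First, suppose that all covariances stay bounded and that some mechanical quadrature, fixed or rotating, has variance at most $V$ at all late times. Then, for any drive,
\begin{equation}\label{floor}
V\ge\frac{D_X}{2(\kappa+\gamma)} .
\end{equation}
Second, suppose that the position variance stays below $V_X$ for a time $L=[3/(4\omega G_{\rm m}^2)]^{1/3}$. Then, for any drive and any state,
\begin{equation}\label{hold}
V_X\ge\tfrac23e^{-\gamma L/2}\sin\omega L\simeq0.61\,(\omega/G_{\rm m})^{2/3},
\end{equation}
where the last form applies at large coupling.

Both limits can be approached by two changes to the sequence of Ref.~\cite{Li}. We keep its four $\pi/2$ pulses per period, so that $G=(-i)^jG_{\rm m}$ in the intervals $j=0,1,2,3$. We give these intervals the unequal lengths $(1+\varepsilon)t_0$, $t_0$, $(1-\varepsilon)t_0$, $t_0$, and we apply a red detuning between the pulses:
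\begin{equation}\label{seq}
\Delta=-\omega_{\rm s},\qquad \omega_{\rm s}=(4\varepsilon^2\omega G_{\rm m}^2)^{1/3},\qquad t_0=2\varepsilon^2/\omega_{\rm s}.
\end{equation}
The pulses stiffen the resonator to the frequency $\omega_{\rm s}$. The imbalance leaves a net coupling that cools the stiffened resonator, whose ground state is squeezed in $X$. A single phase-switched field thus plays both roles of a double optical spring \cite{Corbitt}.

Let $\rho=\omega/\omega_{\rm s}=[\omega/(2\varepsilon G_{\rm m})]^{2/3}$ and $\zeta=\varepsilon+\rho^2+(\kappa+\gamma)/\omega_{\rm s}$. For $\zeta$ below a numerical constant, the dynamics is stable and every initial covariance relaxes at the rate $\frac12(\kappa+\gamma)[1+O(\zeta)]$. At all late times, including those between pulses, the position variance is (see Appendix~\ref{apE})
\begin{equation}\label{steady}
V_X=\frac{D_X+\frac73\kappa\rho+\frac43D_P\rho^2}{2(\kappa+\gamma)}\,[1+O(\zeta)] .
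\end{equation}
For the thermal bath, this tends to the limit (\ref{floor}) as $\varepsilon\to0$ and $\varepsilon G_{\rm m}\to\infty$. For force noise at fixed small $\varepsilon$, it scales as $(\omega/G_{\rm m})^{2/3}$, and Eq.~(\ref{hold}) shows that this exponent is optimal.

A cold resonator need not wait for the relaxation. The quarter-period stage of Ref.~\cite{Li} prepares variances of order $\rho$ in $X$ and $1/\rho$ in $P$. If the sequence (\ref{seq}) starts from such a state, $V_X$ never exceeds Eq.~(\ref{steady}) by more than $O(\rho)$.

\section{Squeezing performance}

Our numbers below come from substitution into the closed formulas, without simulation. Reference~\cite{Li} considers $G_{\rm m}^2=750\,\omega^2$ and $n_{\rm th}=0$, with squeezing time $T=\pi/(8\omega)$, and reports $V=0.0714$ (11.5 dB). We use the same values, include the loss $\kappa=0.1\omega$, and choose $\lambda=11\omega$. Then $r_1^2\simeq0.056$ and $\omega s_1<0.04$, and Eq.~(\ref{switch}) gives
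\begin{equation}
V<9.4\times10^{-4}+0.09\,\Gamma/\omega .
\end{equation}
This is about 30 dB for $\Gamma\le10^{-3}\omega$. No drive can freeze such a position variance, because Eq.~(\ref{hold}) requires $V_X>0.066$ at this coupling.

For constant detuning and force noise, Eq.~(7) of Ref.~\cite{Kustura} reads, in our units,
\begin{equation}
V\simeq\frac{\omega}{|\Delta|}+\frac{\kappa}{4G_{\rm m}}\sqrt{\frac{\omega}{|\Delta|}}+\frac{D_P\sqrt{\omega|\Delta|^3}}{16G_{\rm m}^3}.
\end{equation}
Its minimum over $\Delta$ scales as $G_{\rm m}^{-6/5}$. The single switch removes the first term. Indeed, for $\lambda^4=3kD_P\omega^2$ and large $G_{\rm m}$ we have $G_1\simeq G_{\rm m}$ and $s_1\simeq\lambda^2/(4\omega G_{\rm m}^2)\ll1/\lambda$. At long times Eq.~(\ref{switch}) then tends to $\lambda/(2k)+D_P\omega^2/(2\lambda^3)\simeq1.24V_*$. One switch therefore gives the optimal exponent $-3/2$, and Eq.~(\ref{law}) removes the remaining factor.

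Optimized two-tone driving gives $V\simeq\Gamma/\kappa+\sqrt{\Gamma\kappa}/G_{\rm m}$, where $G_{\rm m}=G_++G_-$ is the sum of the two couplings \cite{Kronwald}. Within the rotating-wave approximation, no shaping of real envelopes $G_\pm(t)$, such as that of Ref.~\cite{Halaski}, can go below the second term (see Appendix~\ref{apC}). The optimum (\ref{limits}) is lower than this term by $\sqrt2$. As an example, take a thermal bath with $\Gamma=10^{-3}\omega$, $\kappa=0.1\omega$ and $G_{\rm m}=0.4\omega$, for which $V_*=0.0172$. The sweep with $\lambda=0.055\omega$ gives $V=0.0180$, within 5\% of the best possible value. The two-tone formula gives $0.035$ at the same peak photon number and $0.028$ at the same mean photon number. At large coupling, the stationary variance (\ref{steady}) lies 3 dB below the two-tone saturation value $\Gamma/\kappa$, and the squeezed quadrature does not rotate.

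These results have several limits. The optimality refers to the peak photon number. At equal mean photon number, two-tone driving matches the first line of Eq.~(\ref{limits}) when $\Gamma/\kappa$ and the counter-rotating terms are negligible. Rapid phase changes also need extra input power, as in Ref.~\cite{Li}. The transient schedules do not control the antisqueezed quadrature, which must remain within the linear regime. We do not claim that Eq.~(\ref{bound}) is tight for $\eta\gtrsim1$, and the constants in Appendix~\ref{apB} are conservative. Finally, we assume white noise up to the frequency $\omega_{\rm s}$, and the model excludes measurement, feedback and squeezed input light.

\section{Conclusion}

We have bounded the mechanical squeezing that any drive of a lossy cavity can produce, and shown that detuning control attains the bound when decoherence is weak. Two exactly solvable schedules come close to it without precooling. Stationary squeezing obeys stricter limits, and an unbalanced four-pulse sequence reaches the optimal value for a thermal bath and the optimal exponent for position squeezing under force noise. The bounds also give an absolute reference for numerically optimized pulses.

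\appendix

\section{Realization by rotating pulses}\label{apA}

In the frame of the cavity resonance, the drive enters only through $\mathcal G(t)=G(t)e^{-i\int\Delta dt}$. Equations~(\ref{back}), with $\Delta=0$ and $G\to\mathcal G$, have a unique solution for any measurable $\mathcal G$ with $|\mathcal G|\le G_{\rm m}$. Between two poles of Eq.~(\ref{inverse}), $\mathcal G$ is defined up to a constant phase. Since $z=0$ at each pole, the solutions on adjacent intervals join continuously for any choice of these phases, and Eq.~(\ref{var}) is unchanged.

Now divide $[0,T]$ into slots of length $h$. The mean of $\mathcal G$ over a slot lies in the disk of radius $G_{\rm m}$, so it is the midpoint of two points on the boundary. Apply each of these two values for half of the slot. The difference from $\mathcal G$ then has a time integral bounded by $2G_{\rm m}h$. Equations~(\ref{back}) are linear in $\mathcal G$ and $\mathcal G^*$, so integration by parts and Gronwall's inequality show that $(\bm u,z)$, and hence $V$, change by $O(h)$ at fixed $T$. Finitely many pulses therefore reproduce any of our schedules to any desired accuracy.

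\section{Attainment of the bound}\label{apB}

Here $k=4G_1^2/\kappa$ and $\delta\le1/256$. The components of Eq.~(\ref{ric}) are
\begin{equation}\label{comp}
\begin{gathered}
2\omega S_{12}-\gamma S_{11}+D_X=kS_{11}^2,\qquad
\omega(S_{22}-S_{11})=(\gamma+kS_{11})S_{12},\\
-2\omega S_{12}-\gamma S_{22}+D_P=kS_{12}^2 .
\end{gathered}
\end{equation}
If $S_{12}<0$, the second equation gives $S_{22}<S_{11}$, and hence $S_{12}^2<S_{11}^2$. The first equation minus the third would then have a negative left side and a positive right side. Thus $S_{12}\ge0$.

Define $\mu=kS_{11}$, $\beta=\omega S_{12}/S_{11}$ and $\nu=\omega\sqrt{\det S}/S_{11}$, so that $\Lambda=\gamma+\mu+\nu$. The first two of Eqs.~(\ref{comp}) give
\begin{equation}
0\le2\beta\le\mu+\gamma,\qquad \nu^2=\omega^2+\beta(\mu+\gamma-\beta)\ge\omega^2+\beta^2 .
\end{equation}
With $x=\sqrt{\det S}\,u_2$, we have $N\equiv\bm u^TS\bm u=(x^2+y^2)/S_{11}$. Under Eq.~(\ref{law}),
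\begin{equation}\label{xy}
x'=\nu y-(\beta+\gamma/2)x,\qquad y'=(\beta-\gamma/2-\mu\chi)y-\bar\nu x,
\end{equation}
where $\bar\nu=(\omega^2+\beta^2)/\nu\le\nu$. The right side is Lipschitz, its coefficient matrix has norm at most $\Lambda$, and the zeros of $x$ and $y$ are simple. Hence $w$ has isolated zeros, and $w(0)=0$.

Let $\tau=x/y$ and $\tau_0=\delta\nu/\Lambda$. The second factor of $\chi$ is $m=\min\{1,\tau^2/\tau_0^2\}$. It differs from one only in the window $|\tau|<\tau_0$, where
\begin{equation}\label{tau}
\tau'=\nu+\bar\nu\tau^2+(\mu\chi-2\beta)\tau\in[\nu/2,\,2\nu].
\end{equation}

\emph{Peak coupling.} We have $m/|\tau|\le1/\tau_0$ and, by Eq.~(\ref{tau}), $|m'/\tau|\le4\nu/\tau_0^2$. Therefore
\begin{equation}
\frac{|(\chi y)'+\kappa\chi y/2|}{|x|}\le\frac{\Lambda}{\delta\tau_0}+\frac{4\nu}{\tau_0^2}+\frac{\Lambda}{\tau_0}+\nu+\frac{\kappa}{2\tau_0}
\le\frac{6\Lambda(\Lambda+\kappa)}{\nu\delta^2}.
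\end{equation}
By Eq.~(\ref{inverse}), multiplying the left side by $\sqrt{\det S}/\kappa$ gives $|G_2|/G_1$. Thus $|G_2|/G_1\le6\eta/\delta^2=6\sqrt\delta$, and $G_{\rm m}^2\le G_1^2(1+36\delta)$.

\emph{Variance.} The integrand of Eq.~(\ref{var}) is $J=\bm u^TD\bm u+k\chi^2y^2$, and Eq.~(\ref{Ndot}) becomes
\begin{equation}\label{balance}
N'+J=k(1-\chi)^2y^2\le\mu N .
\end{equation}
On the initial ramp, which ends at $s_0=\delta/\Lambda$, Gronwall's inequality gives $N(s_0)+\int_0^{s_0}J\,ds\le e^\delta N(0)$.

Divide $s\ge s_0$ into blocks of length $\ell=1/(8\Lambda)$. In a block that avoids the window, $\chi=1$. Suppose instead that a block meets the window at a point where $y=y_0$. Throughout this block,
\begin{equation}
|y-y_0|\le(e^{1/8}-1)\sqrt{1+\tau_0^2}\,|y_0|<0.15|y_0| ,
\end{equation}
so $y$ does not vanish and $y^2$ varies by less than a factor of two. By Eq.~(\ref{tau}), the window is crossed at most once in the block, in a time at most $4\tau_0/\nu=32\delta\ell$. Every block therefore satisfies
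\begin{equation}\label{block}
\int k(1-\chi)^2y^2\,ds\le\frac{64\delta}{1-32\delta}\int J\,ds\le80\delta\int J\,ds .
\end{equation}
By Eq.~(\ref{balance}), $N$ decreases over each block by at least $(1-80\delta)\int J\,ds$. Summing over the blocks, we find
\begin{equation}\label{total}
\int_0^\infty J\,ds\le\frac{e^\delta}{1-80\delta}\,\bm e^TS\bm e .
\end{equation}

Equation (\ref{block}) also gives $\int ky^2ds\le4\int J\,ds$ on each block, and $D_Pu_2^2\le J$. Since $N$ varies by at most a factor $e^{1/4}$ in a block, each block removes at least a fixed fraction of $N$. Hence $\bm u_T$ and $z_T$ decay exponentially, and $V$ tends to the left side of Eq.~(\ref{total}).

Finally, Eq.~(\ref{Ndot}) shows that $\bm e^TS\bm e$ is the minimum of $\int_0^\infty(\bm u^TD\bm u+w^2/k)\,ds$ over all $w$ with $\bm u\to0$. Raising $k$ by a factor $1+36\delta$ lowers this minimum by at most the same factor. Thus $S$ can be evaluated at $G_{\rm m}$ with relative error $O(\delta)$, which proves Eq.~(\ref{main}).

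\section{Closed-form schedules}\label{apC}

For $\gamma=0$, Eq.~(\ref{back}) gives $u_2'=\omega u_1$ and $\omega w=u_2''+\omega^2u_2$. Damping can be restored by designing the drive with $\kappa-\gamma$ in place of $\kappa$ and multiplying the trajectory by $e^{-\gamma s/2}$.

\emph{Single switch.} For $s\le s_1$ we have $\Delta=0$, $G=iG_{\rm m}$ and $z=ir$, so $w=0$. Hence $\bm u=(\cos\psi,-\sin\psi)^T$ with $\psi=\varphi-\omega s$, and $r'=-\kappa r/2+2G_{\rm m}\sin\psi$. Equation~(\ref{s1}) states that $r(s_1)=r_1$. Since $re^{\kappa s/2}$ increases, $\kappa\int_0^{s_1}r^2ds\le r_1^2(e^{\kappa s_1}-1)$. For $s\ge s_1$, substitution into Eqs.~(\ref{back}) confirms the solution
\begin{equation}
(u_1,u_2,r)=e^{-\lambda(s-s_1)}(\cos\vartheta,-\sin\vartheta,r_1).
\end{equation}
Inserting both stages into Eq.~(\ref{var}) and extending the integral to infinity gives Eq.~(\ref{switch}).

\emph{Periodic sweep.} Let $u_2$ solve $f''+2\lambda f'+\Omega^2f=0$. Then
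\begin{equation}
\omega w=-2\lambda(u_2'+cu_2),\qquad \omega(w'+\kappa w/2)=2\lambda(\omega^2+c^2)u_2 ,
\end{equation}
so $G_2$ in Eq.~(\ref{inverse}) is the stated constant. For $\bm e\propto(-c,\omega)^T$ we have $w(0)=0$, and thus $w\propto e^{-\lambda s}\sin\varpi s$. The detuning $\Delta=-(G_1/G_2)(w'/w+\kappa/2)$ is Eq.~(\ref{sweep}). Every solution $f$ obeys
\begin{equation}
\int_0^\infty f'^2ds=\frac{f'(0)^2+\Omega^2f(0)^2}{4\lambda},\qquad
\int_0^\infty f^2ds=\frac{[f'(0)+2\lambda f(0)]^2+\Omega^2f(0)^2}{4\lambda\Omega^2}.
\end{equation}
Applying these formulas to $u_2$ and $w$ in Eq.~(\ref{var}) gives Eq.~(\ref{Vsweep}).

\emph{Two-tone comparison.} For real $G_\pm(t)$, the rotating-wave equations split into two independent pairs, each with one mechanical and one optical quadrature \cite{Kronwald}. The backward coefficients $(u,r)$ of a pair obey $|u'|=|G_-\pm G_+||r|\le G_{\rm m}|r|$. Hence
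\begin{equation}
\Gamma u^2+\kappa r^2\ge2\sqrt{\Gamma\kappa}\,|ur|\ge\frac{\sqrt{\Gamma\kappa}}{G_{\rm m}}\,|(u^2)'| .
\end{equation}
Integration gives $V\ge\sqrt{\Gamma\kappa}/G_{\rm m}$ for any initial thermal state whose variance exceeds this value.

\section{Limits on stationary squeezing}\label{apD}

The covariance matrix of all four quadratures obeys $\dot\Sigma=\mathcal A\Sigma+\Sigma\mathcal A^T+\mathcal D$, with $\mathcal D={\rm diag}(\kappa,\kappa,D_X,D_P)$. The Hamiltonian part of $\mathcal A$ is traceless, so ${\rm Tr}\,\mathcal A=-(\kappa+\gamma)$ for any drive. For a unit vector $\bm e$ in the mechanical plane, $\mathcal D\ge D_X\bm e\bm e^T$ and $\bm e^T\Sigma^{-1}\bm e\ge1/(\bm e^T\Sigma\bm e)$. Therefore
\begin{equation}
\frac{d}{dt}\ln\det\Sigma=-2(\kappa+\gamma)+{\rm Tr}(\mathcal D\Sigma^{-1})\ge-2(\kappa+\gamma)+\frac{D_X}{V}.
\end{equation}
If Eq.~(\ref{floor}) failed, $\det\Sigma$ would grow without bound.

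For Eq.~(\ref{hold}), take $\bm e=\bm e_1$ at the end $T$ of the holding interval. Later input noise commutes with $X(T-s)$, so $[X(T),X(T-s)]=-2iu_2(s)$. The uncertainty relation then gives $|u_2(s)|\le V_X$ for $s\le L$. It follows from Eq.~(\ref{back}) that $|z|\le2G_{\rm m}V_Xs$ and $|w|\le4G_{\rm m}^2V_Xs$. Hence
\begin{equation}
\begin{split}
V_X\ge u_2(L)&=e^{-\gamma L/2}\sin\omega L+\int_0^Le^{-\gamma(L-s)/2}\sin[\omega(L-s)]\,w\,ds\\
&\ge e^{-\gamma L/2}\sin\omega L-\tfrac23\omega G_{\rm m}^2L^3V_X .
\end{split}
\end{equation}
For the stated $L$ the subtracted term is $V_X/2$, which proves Eq.~(\ref{hold}).

\section{Steady state of the unbalanced sequence}\label{apE}

We measure time in units of $1/\omega_{\rm s}$ and all rates in units of $\omega_{\rm s}$. Set $\tilde X=X/\sqrt\rho$ and $\tilde P=\sqrt\rho\,P$. In interval $j$ the Hamiltonian is
\begin{equation}
H_j=a^\dagger a+\tfrac14(\tilde P^2+\rho^2\tilde X^2)+\frac{F_j\tilde X}{2\varepsilon},\qquad (F_0,F_1,F_2,F_3)=(X_L,-P_L,-X_L,P_L),
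\end{equation}
where $X_L=a+a^\dagger$ and $P_L=i(a^\dagger-a)$. The period is $8\varepsilon^2$. The damping terms keep their form, and the diffusion matrix becomes $\tilde{\mathcal D}={\rm diag}(\kappa,\kappa,D_X/\rho,\rho D_P)$.

The one-period propagator $M$ of the quadratures is a product of four $4\times4$ exponentials. Their exponents are $O(\varepsilon)$ and polynomial in $(\varepsilon,\rho^2,\kappa,\gamma)$. The terms of order $\varepsilon$ cancel because $\sum_jF_j=0$, so $B=\ln M/(8\varepsilon^2)$ is analytic in these four parameters near zero. At order $\varepsilon^2$ in the Baker--Campbell--Hausdorff series, the imbalance contributes $2\varepsilon^2X_L\tilde X$. The commutators contribute $-\frac i2\varepsilon^2\tilde X^2\sum_{j>l}[F_j,F_l]=2\varepsilon^2\tilde X^2$, which is the spring of Ref.~\cite{Li}. Up to $O(\varepsilon+\rho^2)$, $B$ therefore consists of the damping and the flow of
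\begin{equation}
H_{\rm eff}=\tfrac14\big(X_L^2+P_L^2+\tilde X^2+\tilde P^2+X_L\tilde X\big).
\end{equation}
Its normal modes $X_\pm=(\tilde X\pm X_L)/\sqrt2$ have squared frequencies $\omega_\pm^2=1\pm\frac12$.

The error in $B$ can exceed the damping, so stability needs a separate argument. The four eigenvalues $p_j$ of $B$ are simple, and hence they and their eigenvectors are analytic in the parameters. For $\kappa=\gamma=0$, $M$ is symplectic, so the spectrum of $B$ is invariant under $p\to-p^*$. Each $p_j$ is the only eigenvalue near one of $\pm i\omega_\pm$ and must then be exactly imaginary. Thus ${\rm Re}\,p_j$ vanishes identically when $\kappa=\gamma=0$. Both modes are half optical and half mechanical, so first-order perturbation theory gives
\begin{equation}
{\rm Re}\,p_j=-\tfrac14(\kappa+\gamma)[1+O(\zeta)]<0 .
\end{equation}

The limiting covariance solves $\Sigma=M\Sigma M^T+Q$. Propagators within one period are $1+O(\varepsilon)$, so $Q=8\varepsilon^2[\tilde{\mathcal D}+O(\varepsilon\|\tilde{\mathcal D}\|)]$. In the eigenbasis of $B$,
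\begin{equation}
\Sigma_{jl}=\frac{Q_{jl}}{1-\exp[8\varepsilon^2(p_j+p_l^*)]} .
\end{equation}
The entries with $j\ne l$ are $O(\|\tilde{\mathcal D}\|)$. The diagonal entries equal $2\tilde{\mathcal D}_{jj}/(\kappa+\gamma)$, evaluated in the eigenbasis of $H_{\rm eff}$, with an error $O[\zeta\|\tilde{\mathcal D}\|/(\kappa+\gamma)]$. They describe two uncorrelated modes in equipartition, with
\begin{equation}
2\omega_\pm^2\langle X_\pm^2\rangle=\frac{\omega_\pm^2(\kappa+D_X/\rho)+\kappa+\rho D_P}{\kappa+\gamma}.
\end{equation}
This value is comparable to $\|\tilde{\mathcal D}\|/(\kappa+\gamma)$. All the errors, including the variation within a period, are therefore of relative order $\zeta$. Using $V_X=\frac12\rho\sum_\pm\langle X_\pm^2\rangle$ and $\frac12\sum_\pm\omega_\pm^{-2}=\frac43$, we obtain Eq.~(\ref{steady}).

The eigenbasis is uniformly well conditioned, so the propagator is bounded by a numerical constant at all times. An initial covariance of order one in the scaled variables thus adds at most $O(\rho)$ to $V_X$.

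\end{document}
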